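# Cauchy filtrations in the orbit harmonics of transformation monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maliakas and Stergiopoulou constructed characteristic-free Cauchy filtrations on the orbit harmonics quotients of the monoids $\mathcal{IS}_n$, $\mathcal{PT}_n$ and $\mathcal T_n$. We show that their theorem extends to a monoid $\mathfrak S_n\subseteq M\subseteq\mathcal{PT}_n$ if and only if $M\supseteq\mathcal{IS}_n$ or $M=\mathcal T_n$. For general families of maps with restricted fibre sizes we give a necessary and sufficient topological criterion. For every right ideal of $\mathcal T_n$, over any field, we determine the defining ideal, an equivariant filtration and the Hilbert series; simplicial cohomology supplies a correction term. In characteristic zero we prove one decomposition formula that also covers permutation matrices and upper rook loci.

## 1. Introduction

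Let $\Bbbk$ be a field. For a finite subset $Z$ of affine space, let $F_r(Z)$ be the space of functions on $Z$ given by polynomials of degree at most $r$. The *orbit harmonics quotient* is
$$R(Z)=\Bbbk[\mathbf x]/\operatorname{gr}\mathbf I(Z)=\bigoplus_r F_r(Z)/F_{r-1}(Z).$$
We identify a partial map $f$ from $[n]$ to $[m]$ with the $m\times n$ zero-one matrix having ones in the positions $(f(j),j)$. The monoids of partial, injective partial, and total self-maps of $[n]$ are $\mathcal{PT}_n$, $\mathcal{IS}_n$ and $\mathcal T_n$.

Let $E=\Bbbk^n$, with basis $\varepsilon_1,\dots,\varepsilon_n$. Write $\nabla_\lambda$ for the Schur functor of highest weight $\lambda$, denoted $L_{\lambda'}$ in [ABW, MS]. For a polynomial $GL(E)$-module $Y$, let $\mathcal G(Y)$ be its quotient by the weight spaces whose weight has an entry $\ge2$. By [MS, §§3–4], $\mathcal G$ is an exact functor to $\mathcal{PT}_n$-modules, and for $\lambda\vdash r$
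$$\mathcal R(n)^\lambda:=\mathcal G(\nabla_\lambda E)\quad\text{has dimension}\quad\tbinom nr f^\lambda ,$$
where $f^\lambda$ counts standard tableaux.

### 1.1 Previous results

Maliakas and Stergiopoulou [MS, Theorem 1.2 and §5.4] proved that, over any infinite field, $R(M)_r$ has a filtration with factors $Y_\lambda\otimes\mathcal R(n)^\lambda$, $\lambda\vdash r$, for $M=\mathcal{IS}_n,\mathcal{PT}_n,\mathcal T_n$. The modules $Y_\lambda$ are respectively
$$\mathcal R(n)^\lambda,\qquad \nabla_\lambda(\Bbbk^n),\qquad \nabla_\lambda\big(\Bbbk^n/\Bbbk(1,\dots,1)\big).$$
They also treat the rectangular versions of these three rings.

In characteristic zero, graded characters are known for permutation matrices (Rhoades [Rh]), contingency tables (Oh–Rhoades [OR]), placements of at least $s$ rooks (Liu–Zhu [LZ]) or exactly $s$ rooks (Zhu [Zh]), and derangements (Li–Liu–Rhoades [LLR]).

### 1.2 Setting

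Let $A$ be a finite nonempty alphabet and let $V$ have basis $(v_a)_{a\in A}$. Put
$$e=\sum_a v_a,\qquad U=V/\Bbbk e,\qquad S=\operatorname{Sym}(V\otimes E)=\Bbbk[x_{aj}],\qquad \ell_j=\sum_a x_{aj}.$$
For $\alpha\in\mathbb N^A$, let $S_\alpha$ be the span of the monomials of degree $\alpha_a$ in row $a$ for each $a$.

A word $w\in A^n$ is a map $[n]\to A$, hence a matrix. Its *content* $\operatorname{ct}(w)\in\mathbb N^A$ lists its fibre sizes. A partial map to $[m]$ is a word on $\{0,\dots,m\}$, with $0$ meaning "undefined". The extra row does not change $R(Z)$, because $x_{0j}=1-\sum_{a\ge1}x_{aj}$ on words.

Let $\Gamma\subseteq\mathbb N^A$ be a nonempty down-set for the componentwise order, and put
$$Z_n(\Gamma)=\{w\in A^n:\operatorname{ct}(w)\in\Gamma\}.$$
Every nonempty $\mathfrak S_n$-stable set of words has this form. We attach three objects to $\Gamma$.

* The ideal $J_n(\Gamma)\subseteq S$ is generated by all $\ell_j$, all $x_{aj}x_{a'j}$ (including $a=a'$), and all $S_\alpha$ with $\alpha\notin\Gamma$.
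* The space $X_\lambda(\Gamma)$ is the quotient of $\nabla_\lambda U$ by the images of the weight spaces $(\nabla_\lambda V)_\alpha$ with $\alpha\notin\Gamma$.
* For $\alpha\in\Gamma$, the simplicial complex $\Delta_\alpha$ is $\{\sigma\subseteq A:\alpha+\mathbb N^\sigma\subseteq\Gamma\}$.

Cohomology has coefficients in $\Bbbk$. *Acyclic* means that all reduced cohomology vanishes. The complex $\{\emptyset\}$ has $\tilde H^{-1}=\Bbbk$, so it is not acyclic.

The module $\operatorname{Sym}^r(U\otimes E)$ has the classical Cauchy filtration, with factors $\nabla_\lambda U\otimes\nabla_\lambda E$. We call its image in any quotient the *Cauchy filtration* of that quotient.

### 1.3 New results

**Theorem A.** *Over any field, the following are equivalent.*

*(a) $\Delta_\alpha$ is acyclic for every $\alpha\in\Gamma$.*

*(b) $\operatorname{gr}\mathbf I(Z_n(\Gamma))=J_n(\Gamma)$ for all $n\ge0$.*

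*(c) There are vector spaces $Y_\lambda$ such that, for all $n,r\geq 0$, the space $R(Z_n(\Gamma))_r$ has a filtration with factors $Y_\lambda\otimes\mathcal R(n)^\lambda$, $\lambda\vdash r$.*

*When these hold, the Cauchy filtration of $R(Z_n(\Gamma))_r$ has factors $X_\lambda(\Gamma)\otimes\mathcal R(n)^\lambda$.*

The factors are identified as quotients of $\nabla_\lambda U\otimes\mathcal R(n)^\lambda$. The last statement is therefore equivariant for every submonoid of $\operatorname{End}(U)\times\mathcal{PT}_n$ that preserves the ideal.

For example, let $Z$ be any nonempty set of partial maps with $Z\,\mathcal{IS}_n\subseteq Z$. Then $Z=Z_n(\mathbb N\times\Gamma')$, where $\Gamma'\subseteq\mathbb N^m$ is its set of fibre-size vectors. Every $\Delta_\alpha$ is a cone with apex $0$, so (a) holds, and
$$X_\lambda=\nabla_\lambda(\Bbbk^m)\Big/\bigoplus_{\alpha\notin\Gamma'}\nabla_\lambda(\Bbbk^m)_\alpha .$$
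The three parts of the main theorem of [MS] are the cases $\Gamma'=\{0,1\}^m$, $\Gamma'=\mathbb N^m$, and $A=[m]$ with $\Gamma=\mathbb N^m$.

Next we treat loci for which (a) may fail. For a simplicial complex $\Delta\ni\emptyset$ of subsets of $A$ and for $b\in\mathbb N^A$, put
$$\Gamma(\Delta,b)=\{\alpha:\{a:\alpha_a>b_a\}\in\Delta\}.$$
Write $Z_n(\Delta)=Z_n(\Gamma(\Delta,0))$ for the set of words whose set of letters is a face. Every nonempty $Z\subseteq A^n$ with $Z\,\mathcal T_n\subseteq Z$ has this form, since a map whose image lies in that of $w$ factors through $w$. This includes every right ideal of $\mathcal T_n$.

Identify the reduced cochain space $\tilde C^{r-1}(\Delta)$ with $\Lambda^rV$ modulo the wedges of non-faces. The coboundary is $\delta=e\wedge-$. Call $c\in\Lambda^rV$ a *cocycle* if its class is one. Let $\bar E\subset E$ be the subspace of vectors with coordinate sum zero. For $c\in\Lambda^rV$ and $\eta\in\Lambda^rE$, define $[c\,|\,\eta]\in S_r$ bilinearly, sending a pair of basis wedges to the corresponding minor of $(x_{aj})$.

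**Theorem B.** *Let $\Bbbk$ be any field, $n\ge1$, $\Gamma=\Gamma(\Delta,0)$ and $Z=Z_n(\Delta)$.*

1. *The ideal $\operatorname{gr}\mathbf I(Z)$ is spanned by $J_n(\Gamma)$ and the elements $[c\,|\,\eta]$, where $r\ge0$, $c\in\Lambda^rV$ is a cocycle and $\eta\in\Lambda^r\bar E$. There are exact sequences of $\operatorname{Aut}(\Delta)\times\mathcal T_n$-modules*
$$0\to\tilde H^{r-1}(\Delta)\otimes\Lambda^r\bar E\to(S/J_n(\Gamma))_r\to R(Z)_r\to0,$$
*and the Cauchy filtration of the middle term has factors $X_\lambda(\Gamma)\otimes\mathcal R(n)^\lambda$.*

2. *$R(Z)_r$ has an equivariant filtration with factors*
$$\tilde H^{r-1}(\Delta)\otimes\Lambda^{r-1}\bar E,\qquad \delta\tilde C^{r-1}(\Delta)\otimes\mathcal R(n)^{(1^r)},\qquad X_\lambda(\Gamma)\otimes\mathcal R(n)^\lambda\quad(\lambda\vdash r,\ \lambda\ne(1^r)).$$

3. *For $\lambda\vdash r$ with $\lambda\neq(1^r)$,*
$$\dim X_\lambda(\Gamma)=\sum_{\sigma\in\Delta}\ \sum_{\tau\in\mathrm{SYT}(\lambda)}\binom{r-2-\operatorname{des}\tau}{r-|\sigma|}.$$

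Parts 2 and 3 give a sign-free formula for the Hilbert series. For instance, the six-vertex projective plane defines a right ideal of $\mathcal T_6$ with Hilbert series $6-15(1+q)^6+10(1+2q)^6$ if $\operatorname{char}\Bbbk\ne2$. In characteristic $2$ one must add $10(q^3-q^2)$.

Now let $\mathfrak S_n\subseteq M\subseteq\mathcal{PT}_n$ be a monoid. Row permutations and right multiplication make $R(M)$ an $\mathfrak S_n\times M$-module. Say that $M$ has the *Cauchy property* over $\Bbbk$ if each $R(M)_r$ has a filtration with factors $Y_\lambda\otimes\mathcal R(n)^\lambda$, $\lambda\vdash r$, for some $\mathfrak S_n$-modules $Y_\lambda$.

**Theorem C.**

1. *If $M\supseteq\mathcal{IS}_n$ or $M=\mathcal T_n$, then $M$ has the Cauchy property over every field. Every other $M$ fails to have it over $\mathbb Q$.*

2. *Suppose $I=M\setminus\mathfrak S_n$ is nonempty and satisfies $I\,\mathcal{IS}_n\subseteq I$ or $I\,\mathcal T_n\subseteq I$, so that Theorem A or B describes $R(I)$. Let $k$ be the largest rank in $I$. Over any field there are exact sequences*
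$$0\to K_r/K_{r-1}\to R(M)_r\to R(I)_r\to0,$$
*where $K_r=0$ for $r<k$ and $K_r=F_r(\mathfrak S_n)$ for $r>k$. If $I\,\mathcal{IS}_n\subseteq I$, then $K_k=0$. Otherwise $K_k$ is the space of matrix coefficients of the $\mathfrak S_n$-module $\Lambda^k\bar E$.*

The monoids containing $\mathcal{IS}_n$ are numerous. Fix $1\le k<n$ and any set $\Pi$ of partitions of $n$ into $k$ parts. Take $\mathcal{IS}_n$ together with all partial maps of rank $\le k$, and delete the total maps of rank $k$ whose fibre type is not in $\Pi$. This is a monoid: if a product $gf$ is total of rank $k$, then either $f$ is a permutation or $gf$ has the same fibres as $f$.

Part 2 applies to $\mathfrak S_n\cup I$ for every proper ideal $I$ of $\mathcal{IS}_n$, $\mathcal{PT}_n$ or $\mathcal T_n$. The spaces $F_r(\mathfrak S_n)$ are already understood; see [Rh], and [BDM] for their annihilators over any commutative ring.

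For the last theorem, write $\mathrm{Sp}^\nu$ for a Specht module. For $\mu\vdash|b|$ and $j\ge0$, put
$$\mu^{(j)}=(\mu_1+1,\dots,\mu_j+1,\mu_{j+2},\mu_{j+3},\dots),\qquad W_{\mu,j}=\tilde H^{j-1}(\Delta)\otimes(\nabla_\mu V)_b .$$

**Theorem D.** *Let $\operatorname{char}\Bbbk=0$ and $\Gamma=\Gamma(\Delta,b)$. Let $G$ be a group of permutations of $A$ preserving $\Delta$ and $b$. As $G\times\mathfrak S_n$-modules,*
$$R(Z_n(\Gamma))_r\cong\bigoplus_{\lambda\vdash r}Y_\lambda\otimes\mathcal R(n)^\lambda\ \oplus\bigoplus_{(\mu,j):\,|\mu^{(j)}|=r}\ \bigoplus_\nu W_{\mu,j}\otimes\mathrm{Sp}^\nu .$$
*Here $\nu\vdash n$ runs over the partitions for which $\nu/\mu^{(j)}$ is a horizontal strip and $\nu_{j+1}\le\mu_{j+1}$. The $G$-module $Y_\lambda$ is independent of $n$ and has class*
$$[Y_\lambda]=\sum_{\kappa}(-1)^{|\lambda/\kappa|}\Big[\bigoplus_{\alpha\in\Gamma}(\nabla_\kappa V)_\alpha\Big]-\sum_{(\mu,i):\,\mu^{(i)}=\lambda}\ \sum_{j=0}^i(-1)^{i-j}[W_{\mu,j}],$$
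*where $\lambda/\kappa$ runs over vertical strips.*

This covers, for example, the maps with at most $k$ fibres of size greater than $d$. The case $\Delta=\{\emptyset\}$ was known. It is the locus of contingency tables with margins $b$ and $(1^n,|b|-n)$ [OR], and it includes the loci of [Rh] and [LZ]. Apart from that case and the three cases in [MS], Theorems A–D are new to my knowledge. We do not compute $R(M)$ for the monoids that fall outside Theorem C(2).

**Method.** We compute the Koszul homology of the column sums. Its multilinear part is FI-homology in the sense of [CE, GL]. The complexes $\Delta_\alpha$ are those of Takayama's local cohomology formula [Ta]. The exceptional role of $\Lambda^r\bar E$ is familiar from the representation theory of $\mathcal T_n$ and of finite sets [Ste, §5.3], [Po].

## 2. Preliminaries

All constructions commute with field extension, so we may assume that $\Bbbk$ is infinite. We use two standard facts.

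**(F1)** [ABW, III.1.4] The module $\operatorname{Sym}^r(W\otimes E)$ has a filtration, natural in $W$ and $E$, with factors $\nabla_\lambda W\otimes\nabla_\lambda E$, $\lambda\vdash r$. Its smallest term is $\Lambda^rW\otimes\Lambda^rE$, embedded by minors.

**(F2)** [Ja, II.4.13–4.21] Call a $GL(E)$-module *good* if it has a filtration by modules $\nabla_\mu E$. Good modules are closed under extensions, tensor products and cokernels of injections. For $\lambda$ with at most $n$ rows, let $Y[\lambda]$ be the space of homomorphisms from the Weyl module of highest weight $\lambda$ to $Y$. This functor is exact on short exact sequences of good modules, and $\dim(\nabla_\mu E)[\lambda]=\delta_{\lambda\mu}$.

Together these give $\operatorname{Sym}^r(W\otimes E)[\lambda]=\nabla_\lambda W$, naturally in $W$, for $\lambda\vdash r\le n$.

Fix $\Gamma$, abbreviate $Z_n=Z_n(\Gamma)$ and $J=J_n(\Gamma)$, and put
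$$N=\bigoplus_{\alpha\notin\Gamma}S_\alpha,\qquad B=B(\Gamma)=S/N,\qquad P=\Bbbk[\ell_1,\dots,\ell_n]\cong\operatorname{Sym}E,\qquad Q=B\otimes_P\Bbbk .$$
For $K\subseteq[n]$, let $Y\langle K\rangle$ be the $GL(E)$-weight space of $Y$ whose weight is the indicator vector of $K$. Let $Z_K$ be the set of maps $w:K\to A$ with content in $\Gamma$. The monomials $x_w=\prod_{j\in K}x_{w(j)j}$, for $w\in Z_K$, form a basis of $B\langle K\rangle$. Sending $x_w$ to the indicator function of $w$ identifies $B\langle K\rangle$ with the functions on $Z_K$.

**Lemma 1.**

1. *$J\subseteq\operatorname{gr}\mathbf I(Z_n)$, and $(S/J)_r=\mathcal G(Q_r)$.*
2. *For $j\notin K$, multiplication by $\ell_j$ on $B\langle K\rangle$ is pullback along $Z_{K\cup j}\to Z_K$.*
3. *$F_r(Z_n)=(P\cdot B_{\le r})\langle[n]\rangle$. In particular $R(Z_r)_r\cong Q\langle[r]\rangle$ for $r\le n$.*

*Proof.* The polynomials $\ell_j-1$, $x_{aj}^2-x_{aj}$ and $x_{aj}x_{a'j}$ ($a\ne a'$) vanish on $Z_n$. So does $x_w$ when $\operatorname{ct}(w)\notin\Gamma$. This proves the inclusion. Factoring out the products $x_{aj}x_{a'j}$ kills exactly the weight spaces that $\mathcal G$ kills, which gives (1).

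For (2), $\ell_jx_w$ is the sum of the monomials of all extensions of $w$ in $Z_{K\cup j}$. Finally, $F_r(Z_n)$ is spanned by the functions pulled back from the $Z_K$ with $|K|\le r$, so (3) follows from (2). ∎

## 3. Koszul homology

For a bounded cochain complex $Y$ of $P$-modules, write $\operatorname{Tor}_i(Y)=\operatorname{Tor}_i^P(\Bbbk,Y)$. This is the homology of the total Koszul complex, in which $\Lambda^pE\otimes Y^j$ has homological degree $p-j$.

Let $\mathsf h=\operatorname{ch}P=\prod_j(1-t_j)^{-1}$. Taking Euler characteristics gives
$$\sum_i(-1)^i\operatorname{ch}\operatorname{Tor}_i(B)=\operatorname{ch}B/\mathsf h.\tag{1}$$
Since $\dim\mathcal G(Y)$ is the coefficient of $t_1\cdots t_n$ in $\mathsf h\operatorname{ch}Y$, Lemma 1 turns (1) into
$$\dim S/J-|Z_n|=\sum_{i\ge1}(-1)^{i+1}\dim\mathcal G(\operatorname{Tor}_i(B)).\tag{2}$$

**Proposition 2.** *There is an exact sequence $0\to T\to C\to L\to0$ of bounded cochain complexes of $GL(E)$-equivariant $P$-modules, concentrated in degrees $\ge0$, with the following properties.*

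1. *$C$ is quasi-isomorphic to $B$, and each $L^j$ is free over $P$.*
2. *The map $\operatorname{Tor}_i(T)\to\operatorname{Tor}_i(B)$ is bijective for $i\ge1$ and injective for $i=0$.*
3. *As a complex of vector spaces, $T=\bigoplus_{\alpha\in\Gamma}T_\alpha$, where $H^j(T_\alpha)\cong S_\alpha\otimes\tilde H^{j-1}(\Delta_\alpha)$. Moreover $T_\alpha=0$ outside a finite set of $\alpha$ independent of $n$.*
4. *If $\Gamma=\Gamma(\Delta,b)$, then $T$ is homotopy equivalent to the complex with zero differential and $j$th term $\tilde H^{j-1}(\Delta)\otimes B^b$, where $B^b=B(\{\alpha:\alpha\le b\})$.*

*Proof.* By the irreducible decomposition of monomial ideals, $\Gamma$ is a finite union of boxes $\Gamma_u=\{\alpha:\alpha\le c_u\}$ with $c_u\in(\mathbb N\cup\{\infty\})^A$. Let $\sigma_u$ be the set of infinite coordinates of $c_u$. Form the alternating Čech complex
$$C^j=\bigoplus_{u_0<\dots<u_j}B(\Gamma_{u_0}\cap\dots\cap\Gamma_{u_j}).$$
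In row degree $\alpha\in\Gamma$ it is $S_\alpha\otimes C^\bullet(\Sigma_\alpha)$, where $\Sigma_\alpha$ is the nonempty simplex on $\{u:\alpha\in\Gamma_u\}$. Hence $B\to C$ is a quasi-isomorphism.

Let $T$ be the subcomplex formed by the summands with $\sigma_{u_0}\cap\dots\cap\sigma_{u_j}=\emptyset$. These are the summands whose box is finite. Put $L=C/T$. If a box is infinite in direction $a$, its algebra has the form
$$B'[x_{a1},\dots,x_{an}]=B'[\ell_1,\dots,\ell_n],$$
with $B'$ generated by the other rows. This is free over $P$, which proves (1). It follows that $\operatorname{Tor}_i(L)=H^{-i}(L\otimes_P\Bbbk)=0$ for $i\ge1$, and the long exact sequence gives (2).

A set $\sigma$ lies in $\Delta_\alpha$ exactly when $\sigma\subseteq\sigma_u$ for some vertex $u$ of $\Sigma_\alpha$. Indeed, if $\sigma\in\Delta_\alpha$, then one of the finitely many boxes contains $\alpha+s\mathbf 1_\sigma$ for infinitely many $s$; the converse is clear. So $\Delta_\alpha$ is covered by these simplices $\sigma_u$. Let $\mathcal N_\alpha\subseteq\Sigma_\alpha$ be the nerve of the cover. By construction $T_\alpha=S_\alpha\otimes C^\bullet(\Sigma_\alpha,\mathcal N_\alpha)$. The nerve theorem gives
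$$H^j(\Sigma_\alpha,\mathcal N_\alpha)\cong\tilde H^{j-1}(\mathcal N_\alpha)\cong\tilde H^{j-1}(\Delta_\alpha),$$
also when the nerve is empty. This proves (3).

For (4), use one box for each facet $\sigma$ of $\Delta$, with bound $\infty$ on $\sigma$ and $b_a$ elsewhere. Every intersection of these boxes that is a finite set equals $\{\alpha\le b\}$. Thus $T=B^b\otimes C^\bullet(\Sigma,\mathcal N)$, where $\Sigma$ is the simplex on the set of facets and $\mathcal N$ is their nerve. A complex of vector spaces is homotopy equivalent to its cohomology. ∎

**Proposition 3.** *Suppose $\operatorname{Tor}_i(B)$ is good in each degree for all $i\ge1$. For $r\le n$, the Cauchy filtration of $Q_r$ has factors $X_\lambda(\Gamma)\otimes\nabla_\lambda E$. For all $r$, that of $(S/J)_r$ has factors $X_\lambda(\Gamma)\otimes\mathcal R(n)^\lambda$.*

*Proof.* Let $r\le n$. The filtration (F1) of $S_r$ respects row degrees, and $S_\alpha$ maps to zero in $Q$ when $\alpha\notin\Gamma$. So the $\lambda$-factor of $Q_r$ is a quotient of $X_\lambda\otimes\nabla_\lambda E$. It suffices to prove
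$$\dim Q_r\ge\sum_{\lambda\vdash r}\dim X_\lambda\cdot\dim\nabla_\lambda E.\tag{3}$$

The terms $\Lambda^iE\otimes B_{r-i}$ of the Koszul complex are good, because $B$ is a direct sum of tensor products of symmetric powers of $E$. Suppose $i\ge1$ and the boundaries in degree $i$ form a good module. The cycles in degree $i$ are then good, being an extension of $\operatorname{Tor}_i(B)_r$ by the boundaries. The boundaries in degree $i-1$ are the cokernel of the inclusion of these cycles, so they are good too. By descending induction, all cycles and boundaries are good, and so is $Q_r$.

By (F2), $Q_r[\lambda]$ is therefore the cokernel of $(E\otimes B_{r-1})[\lambda]\to B_r[\lambda]$. Since $S\cong B\oplus N$ as $GL(E)$-modules,
$$Q_r[\lambda]=S_r[\lambda]\big/\big(N_r[\lambda]+\operatorname{im}(E\otimes S_{r-1})[\lambda]\big).$$
Consider the surjections
$$S_r[\lambda]=\nabla_\lambda V\ \longrightarrow\ \operatorname{Sym}^r(U\otimes E)[\lambda]=\nabla_\lambda U\ \longrightarrow\ X_\lambda .$$
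The first kills the image of $(E\otimes S_{r-1})[\lambda]$. The composite kills $N_r[\lambda]=\bigoplus_{\alpha\notin\Gamma}(\nabla_\lambda V)_\alpha$. Hence $\dim Q_r[\lambda]\ge\dim X_\lambda$. As $Q_r$ is good, this proves (3).

Applying the exact functor $\mathcal G$ gives the second assertion for $r\le n$. For $r>n$ all the modules in it are zero. ∎

## 4. Proof of Theorem A

**(a) implies (b), (c) and the final statement.** By Proposition 2(3), $T$ is exact. By Proposition 2(2), $\operatorname{Tor}_i(B)=0$ for $i\ge1$. Equation (2) gives $\dim S/J=|Z_n|$, so the inclusion in Lemma 1(1) is an equality. Now apply Proposition 3.

**(c) implies (b).** For $r\le n$, condition (c) and Lemma 1 give
$$\dim R(Z_n)_r=\tbinom nr\dim R(Z_r)_r=\tbinom nr\dim Q\langle[r]\rangle=\dim(S/J)_r .$$
For $r>n$ we have $(S/J)_r=0$. So the surjection $S/J\to R(Z_n)$ is bijective.

**(b) implies (a).** By Lemma 1(2), the complex $(\Lambda^\bullet E\otimes B)\langle[n]\rangle$ is $\bigoplus_{K\subseteq[n]}\Bbbk^{Z_K}$. The summand $K$ has homological degree $n-|K|$, and the differential is an alternating sum of pullbacks. Filter this complex by the spaces $F_r(Z_K)$.

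By (b), $R(Z_K)=\bigoplus_{K'\subseteq K}Q\langle K'\rangle$, and pullbacks induce the inclusions of summands. The associated graded complex is thus the direct sum, over $K'\subseteq[n]$, of $Q\langle K'\rangle$ tensored with the augmented chain complex of the simplex on $[n]\setminus K'$. Only $K'=[n]$ contributes homology, and it does so in degree $0$. With Proposition 2(2) we obtain
$$\operatorname{Tor}_i(T)\langle[n]\rangle=0\qquad\text{for all }i\ge1\text{ and all }n.\tag{4}$$

Now filter $(\Lambda^\bullet E\otimes T)\langle[n]\rangle$ by the polynomial degree $s=|\alpha|$ of the factor $T$. The Koszul differential raises $s$. By Proposition 2(3), the homology of the $s$th graded piece in degree $n-s-j$ has dimension
$$\binom ns c_{s,j},\qquad\text{where}\quad c_{s,j}=\sum_{w\in Z_s}\dim\tilde H^{j-1}(\Delta_{\operatorname{ct}(w)}).$$
The numbers $c_{s,j}$ do not depend on $n$, and only finitely many are nonzero.

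If (a) fails, choose $c_{d,j}\ne0$ with $d$ maximal. The remaining differentials of the spectral sequence change $s$. So this term can cancel only against terms with $s<d$, whose total dimension is $o(n^d)$. Hence $\operatorname{Tor}_{n-d-j}(T)\langle[n]\rangle\ne0$ for large $n$, contradicting (4). ∎

## 5. Proof of Theorem B

For $b=0$ we have $B^b=\Bbbk$, and $\operatorname{Tor}_i(\Bbbk)=\Lambda^iE$. Proposition 2 gives
$$\operatorname{Tor}_i(B)\cong\bigoplus_{j\ge0}\tilde H^{j-1}(\Delta)\otimes\Lambda^{i+j}E\qquad(i\ge1).\tag{5}$$
These modules are good, so Proposition 3 gives the Cauchy filtration of $S/J$. Put $\beta_j=\dim\tilde H^j(\Delta)$. By (2), the kernel of $S/J\to R(Z)$ has dimension
$$\sum_j\beta_{j-1}\sum_{i\ge1}(-1)^{i+1}\binom n{i+j}=\sum_j\beta_{j-1}\binom{n-1}j.\tag{6}$$

We now exhibit this kernel. Let $\partial:\Lambda^{r+1}E\to\Lambda^rE$ be contraction with the linear form $\varepsilon_j\mapsto1$. It commutes with $\mathcal T_n$, its image is $\Lambda^r\bar E$, and it induces $\Lambda^rE/\Lambda^r\bar E\cong\Lambda^{r-1}\bar E$. Expanding a determinant along its first row and using $\ell_j=1$ gives, for $c\in\Lambda^rV$ and $\theta\in\Lambda^{r+1}E$,
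$$[e\wedge c\,|\,\theta]=[c\,|\,\partial\theta]\qquad\text{as functions on }A^n.\tag{7}$$
If $c$ is a cocycle, then $e\wedge c$ is a combination of wedges of non-faces, so the left side vanishes on $Z$. Thus for $\eta\in\Lambda^r\bar E$ the homogeneous polynomial $[c\,|\,\eta]$ lies in $\mathbf I(Z)$, and hence in $\operatorname{gr}\mathbf I(Z)$.

By Proposition 3, the smallest term of the Cauchy filtration of $(S/J)_r$ is $X_{(1^r)}\otimes\Lambda^rE$, embedded by minors. By definition,
$$X_{(1^r)}=\tilde C^{r-1}(\Delta)/\delta\tilde C^{r-2}(\Delta).$$
The polynomials just found therefore span a copy of $\tilde H^{r-1}(\Delta)\otimes\Lambda^r\bar E$, of dimension $\beta_{r-1}\binom{n-1}r$. By (6), these copies make up the whole kernel. This proves part 1. Part 2 follows, since $X_{(1^r)}/\tilde H^{r-1}(\Delta)\cong\delta\tilde C^{r-1}(\Delta)$ and $\mathcal R(n)^{(1^r)}=\Lambda^rE$.

For part 3, take $n\ge r$. We have $\operatorname{ch}B=\sum_{\sigma\in\Delta}(\mathsf h-1)^{|\sigma|}$. By (1), (5) and Proposition 3, for $\lambda\ne(1^r)$ the number $\dim X_\lambda$ is the coefficient of $s_\lambda$ in $\sum_\sigma(\mathsf h-1)^{|\sigma|}/\mathsf h$.

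By the Cauchy identity and [St, Proposition 7.19.12], the coefficient of $s_\lambda$ in $\mathsf h^{z-1}$ is the polynomial
$$\sum_{\tau\in\mathrm{SYT}(\lambda)}\binom{z+r-2-\operatorname{des}\tau}{r}.$$
The series $(\mathsf h-1)^k/\mathsf h$ is the $k$th forward difference of $\mathsf h^{z-1}$ at $z=0$. Its $s_\lambda$-coefficient is therefore $\sum_\tau\binom{r-2-\operatorname{des}\tau}{r-k}$. The upper entries are nonnegative because $\lambda\ne(1^r)$. ∎

## 6. Proof of Theorem C

We use the alphabet $A=\{0,\dots,n\}$.

**Part 1.** If $M\supseteq\mathcal{IS}_n$, then $M\,\mathcal{IS}_n\subseteq M$. This case and the case $M=\mathcal T_n$ are covered by the examples after Theorem A.

Let $M$ be any other monoid, so that $n\ge2$, and let $\Bbbk=\mathbb Q$. The Cauchy property would imply:

$(*)$ every irreducible representation of the row group $\mathfrak S_n$ occurs in $R(M)_r$ with multiplicity divisible by $\binom nr$.

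*Case 1: $M$ has no element of rank $n-1$.* Every non-unit, viewed as an $n\times n$ matrix, has two zero rows. So the sign representation of the row group occurs exactly once among the functions on $M$. It is spanned by the function $\phi$ that equals the sign on $\mathfrak S_n$ and is zero elsewhere. We have
$$\phi=\pm[v_1\wedge\dots\wedge v_{n-1}\,|\,\partial(\varepsilon_1\wedge\dots\wedge\varepsilon_n)].$$
On $\mathfrak S_n$ this follows from (7), and on the non-units all minors of size $n-1$ vanish. As $\phi$ is not constant, the sign occurs once in some $R(M)_r$ with $1\le r\le n-1$. This contradicts $(*)$.

*Case 2: $M$ has an element of rank $n-1$.* Such an element is either injective or total. Together with $\mathfrak S_n$ it generates $\mathcal{IS}_n$ or $\mathcal T_n$ respectively [GM, §3.1]. So $M\supsetneq\mathcal T_n$, and the largest rank $s$ of a non-total element of $M$ satisfies $0\le s\le n-2$.

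Thus $M=Z_n(\Delta)$, where the faces of $\Delta$ are the subsets of $[n]$ and the sets $\{0\}\cup\sigma$ with $\sigma\subseteq[n]$, $|\sigma|\le s$. Computing cohomology relative to the simplex on $[n]$ gives
$$\tilde H^s(\Delta)\cong\Lambda^s\big(\mathbb Q^n/\mathbb Q(1,\dots,1)\big),$$
which is irreducible. Put $r=s+1$. By Theorem B(1), its multiplicity in $R(M)_r$ is congruent to $-\binom{n-1}r$ modulo $\binom nr$. Since $0<\binom{n-1}r<\binom nr$, this contradicts $(*)$.

**Part 2.** Let $K_r$ be the kernel of the surjection $F_r(M)\to F_r(I)$, viewed as a subspace of $F_r(\mathfrak S_n)$. The snake lemma gives the exact sequences, so it remains to compute $K_r$.

Let $k<r\le n$. The monomials $x_f$, with $f$ an injective partial map of rank $r$, vanish on $I$. They span $F_r(\mathfrak S_n)$, because a monomial of lower degree can be multiplied by column sums, which equal $1$. Hence $K_r=F_r(\mathfrak S_n)$ for all $r>k$. From now on let $r\le k$.

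*Suppose $I\,\mathcal{IS}_n\subseteq I$.* Then $I$ is closed under restriction of domains and contains all injective partial maps of rank $\le k$. Every function of degree $\le r$ is a combination of the $x_f$ with $f\in\mathcal{PT}_n$ and $|\operatorname{dom}f|\le r$. We have $x_f(g)=1$ if $g$ extends $f$, and $x_f(g)=0$ otherwise. By triangularity, a combination vanishing on $I$ involves only maps $f\notin I$. These are not injective, so the combination vanishes on $\mathfrak S_n$. Thus $K_r=0$.

*Suppose $I\,\mathcal{IS}_n\not\subseteq I$.* Then $I=Z_n(\Delta)$, where $\Delta$ is generated by the letter sets of the words in $I$. The faces of $\Delta$ inside $[n]$ are exactly the subsets of size $\le k$. There is no face of size $k+1$: otherwise, by symmetry, $\Delta$ would be a cone with apex $0$ and $I$ would be closed under restriction.

We claim that a function on $A^n$ of degree $\le r$ that vanishes on $I$ is a combination of the following polynomials of degree $\le r$:

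* monomials $x_w$ whose letter set is a non-face;
* the elements $[c\,|\,\eta]$ of Theorem B(1).

Indeed, by Theorem B(1) its top-degree form is such a combination plus an element of the ideal $(\ell_j,\,x_{aj}x_{a'j})$. That element has smaller degree as a function on $A^n$, and the listed polynomials vanish on $I$. The claim follows by induction on $r$.

A non-face monomial of degree $\le k$ involves the letter $0$, so it vanishes on $\mathfrak S_n$. By (7), so does each listed $[c\,|\,\eta]$ of degree less than $k$. Thus $K_r=0$ for $r<k$.

In degree $k$, every $c\in\Lambda^kV$ is a cocycle, as there are no faces of size $k+1$. The functions $g\mapsto[c\,|\,\eta](g)=\langle c,g\eta\rangle$ on $\mathfrak S_n$, for $\eta\in\Lambda^k\bar E$, span exactly the matrix coefficients of $\Lambda^k\bar E$. ∎

## 7. Proof of Theorem D

We work with $P$-modules that have a compatible polynomial action of $GL(E)$ and a commuting action of $G$, and that are finite-dimensional in each polynomial degree. By complete reducibility, the projective objects are those that are free over $P$. They have the form $P\otimes W$, and minimal free resolutions exist equivariantly.

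Proposition 2 holds $G$-equivariantly here. The group $G$ permutes the facets, the nerve isomorphism is natural, and a complex of $G$-modules is homotopy equivalent to its cohomology.

**Step 1: the module $B^b$.** Let $t$ be a new variable. Sending $f\in\operatorname{Sym}^dE$ to $f\,t^{b_a-d}/(b_a-d)!$ identifies $\operatorname{Sym}E/\operatorname{Sym}^{>b_a}E$ with $\operatorname{Sym}^{b_a}(\Bbbk t\oplus E)$. Multiplication by $\varepsilon_j$ becomes $\varepsilon_j\,\partial/\partial t$. Hence, by the Cauchy decomposition,
$$B^b\cong\bigotimes_a\operatorname{Sym}^{b_a}(\Bbbk t\oplus E)\cong\bigoplus_{\mu\vdash|b|}(\nabla_\mu V)_b\otimes\nabla_\mu(\Bbbk t\oplus E).$$
Here $P$ acts as the enveloping algebra of the abelian nilradical $\operatorname{Hom}(\Bbbk t,E)$ of a parabolic subalgebra of $\mathfrak{gl}(\Bbbk t\oplus E)$. Kostant's theorem [Ko] for this nilradical states that
$$\operatorname{Tor}_j\big(\nabla_\mu(\Bbbk t\oplus E)\big)\cong\nabla_{\mu^{(j)}}E .$$
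So the minimal free resolution $\Phi(\mu)$ of this module has terms $\Phi(\mu)_j=P\otimes\nabla_{\mu^{(j)}}E$. These are the pure resolutions of [EFW].

Put $\Omega_{\mu,j}=\operatorname{coker}(\Phi(\mu)_{j+1}\to\Phi(\mu)_j)$. This module is generated in the single degree $|\mu^{(j)}|$.

Let $\omega_j$ be the sum of the $s_\nu$ for which $\nu/\mu^{(j)}$ is a horizontal strip and $\nu_{j+1}\le\mu_{j+1}$. By the interlacing inequalities, the other horizontal strips $\nu/\mu^{(j)}$ give exactly the terms of $\omega_{j+1}$. Pieri's rule therefore yields
$$\omega_j+\omega_{j+1}=\mathsf h\,s_{\mu^{(j)}}=\operatorname{ch}\Omega_{\mu,j}+\operatorname{ch}\Omega_{\mu,j+1}.$$
Both $\omega_j$ and $\Omega_{\mu,j}$ vanish for $j>n$, so descending induction gives
$$\operatorname{ch}\Omega_{\mu,j}=\omega_j=\mathsf h\sum_{i\ge j}(-1)^{i-j}s_{\mu^{(i)}}.\tag{8}$$

**Step 2: $B$ up to free summands.** We index complexes homologically, so that $L$ lies in degrees $\le0$. By Proposition 2(4), $T$ is quasi-isomorphic to
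$$\Phi=\bigoplus_{\mu,j}W_{\mu,j}\otimes\Phi(\mu)_{\bullet+j}.$$
Since $L$ is a bounded complex of projectives, the connecting morphism of $0\to T\to C\to L\to0$ is represented by a chain map $L\to\Phi[1]$. Its shifted cone is a bounded complex $D$ of projectives. It fits in an exact sequence $0\to\Phi\to D\to L\to0$, and its only homology is $B$, in degree $0$.

Because $D_1=\Phi_1$,
$$\operatorname{coker}(D_1\to D_0)\cong L^0\oplus\bigoplus_{\mu,j}W_{\mu,j}\otimes\Omega_{\mu,j}.$$
The complex $D$ is bounded and exact in negative degrees, so $\operatorname{im}(D_0\to D_{-1})$ is projective. The same cokernel is therefore isomorphic to $B\oplus\operatorname{im}(D_0\to D_{-1})$. Thus, for some $W'$ and $W''$,
$$B\oplus(P\otimes W')\cong(P\otimes W'')\oplus\bigoplus_{\mu,j}W_{\mu,j}\otimes\Omega_{\mu,j}.\tag{9}$$

Tensoring (9) over $P$ with $\Bbbk$ gives $[W'']-[W']=[Q]-[\operatorname{Tor}_0(T)]$. By Proposition 2(2), this is the class of an actual module $\bigoplus_\lambda Y_\lambda\otimes\nabla_\lambda E$.

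Now take characters in (9) and divide by $\mathsf h$. Equation (8) and the dual Pieri rule for $1/\mathsf h=\sum_i(-1)^is_{(1^i)}$ give the stated formula for $[Y_\lambda]$ whenever $\lambda$ has at most $n$ rows. The other $\lambda$ have $\mathcal R(n)^\lambda=0$.

**Step 3: the grading.** Consider the additive functor
$$\operatorname{gr}_rY=P\,Y_{\le r}/P\,Y_{<r}.$$
It sends $P\otimes W$ to $P\otimes W_r$. It sends $\Omega_{\mu,j}$ to itself if $|\mu^{(j)}|=r$, and to zero otherwise. Applying it to (9) gives, as $G\times GL(E)$-modules,
$$\operatorname{gr}_rB\cong\bigoplus_{\lambda\vdash r}Y_\lambda\otimes P\otimes\nabla_\lambda E\ \oplus\bigoplus_{|\mu^{(j)}|=r}W_{\mu,j}\otimes\Omega_{\mu,j}.$$

By Lemma 1(3), $R(Z_n)_r=(\operatorname{gr}_rB)\langle[n]\rangle$. As $\mathfrak S_n$-modules, $(P\otimes\nabla_\lambda E)\langle[n]\rangle\cong\mathcal R(n)^\lambda$ by [MS, §3.4], and $(\nabla_\nu E)\langle[n]\rangle\cong\mathrm{Sp}^\nu$ for $\nu\vdash n$. Together with (8), this proves the theorem. ∎
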